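\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}}{\hfill$\square$\vspace{3mm}}

\title{Explicit Rohlin unitaries for quasi-free flows on $\calO_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bratteli, Kishimoto and Robinson on the Rohlin property of quasi-free flows on the Cuntz algebra $\calO_\infty$. The unitaries are written down explicitly, and only the relations among the generators are used. The proof also covers the quasi-free flows which that theorem left undecided.
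\end{abstract}

\section{Introduction}

Let $\alpha$ be a flow on a unital C$^*$-algebra $A$. Following Kishimoto \cite{K96}, we say that $\alpha$ has the Rohlin property if each $p\in\R$ admits a sequence $(u_n)$ of unitaries in $A$ with
$$
\|[u_n,a]\|\to0,\ \ a\in A,\qquad \max_{|t|\leq1}\|\alpha_t(u_n)-e^{ipt}u_n\|\to0.
$$
On a unital separable nuclear purely infinite simple C$^*$-algebra there is exactly one such flow up to cocycle conjugacy. Uniqueness is due to Szab\'o \cite{Sz}. Existence comes from the examples on $\calO_\infty$ found by Bratteli, Kishimoto and Robinson \cite{BKR}, together with Kirchberg's isomorphism $A\cong A\otimes\calO_\infty$ \cite{KP}. Our purpose is to verify the Rohlin property of these examples by direct computation.

Recall that $\calO_\infty$ is the universal C$^*$-algebra generated by isometries $s_1,s_2,\ldots$ with mutually orthogonal ranges \cite{Cun1}. Each real sequence $(p_k)$ determines a flow on $\calO_\infty$ by
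$$
\alpha_t(s_k)=e^{ip_kt}s_k,
$$
and, as in \cite{BKR}, these are the flows we call quasi-free. Theorem 1.1 of \cite{BKR} asserts that $\alpha$ has the Rohlin property if, for some $n$, the closed subsemigroup generated by $p_1,\ldots,p_n$ is $\R$. We will show:

\begin{theo}\label{main}
The quasi-free flow $\alpha$ on $\calO_\infty$ determined by $(p_k)$ has the Rohlin property if and only if the closed subsemigroup generated by $p_1,p_2,\ldots$ is $\R$.
\end{theo}

The `if' part contains the theorem of \cite{BKR}. It also applies, for example, to $p_k=(-1)^k/k$, where finitely many terms never suffice. The `only if' part is known from \cite{K80,K96}, and we include a few lines of proof.

The argument of \cite{BKR} starts from the Rohlin property of quasi-free flows on $\calO_n$ with $n$ finite \cite{K02,K05}. It lifts almost invariant unitaries from $\calO_n$ to $C^*(s_1,\ldots,s_n)$ by a series of homotopy lemmas. It then applies Kishimoto's characterization of Rohlin flows in terms of the crossed product, which rests on the theory of Kirchberg and Phillips. None of this is needed here.

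We say that $x$ has {\em frequency} $q\in\R$ if $\alpha_t(x)=e^{iqt}x$ for all $t$. Products of the generators give plenty of isometries with a frequency, but they are neither almost central nor unitary. The first defect is removed by the following proposition, which holds for every $(p_k)$.

\begin{prop}\label{central}
Let $\alpha$ be a quasi-free flow on $\calO_\infty$, $n\in\N$, and $\delta>0$. Let $w_0,\ldots,w_m\in\calO_\infty$ be isometries of frequencies $q_0,\ldots,q_m$ such that $s_1,\ldots,s_n,w_0,\ldots,w_m$ have mutually orthogonal ranges. Then there are isometries $v_0,\ldots,v_m\in\calO_\infty$ of the same frequencies $q_0,\ldots,q_m$, with mutually orthogonal ranges, such that
$$
\|[v_j,s_k]\|\leq\delta,\quad \|[v_j^*,s_k]\|\leq\delta,\qquad 0\leq j\leq m,\ 1\leq k\leq n.
$$
\end{prop}

The second defect is removed in Section 2 (see \ref{unitary}), where we form a unitary of approximate frequency $p$ as a polynomial in such isometries and their adjoints, and deduce the theorem. The proposition is proved in Section 3 by summing a geometric series.

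Both formulas have antecedents. The series in Section 3 is Popescu's Poisson kernel \cite{Pop} for the row contraction $(rs_1,\ldots,rs_n)$, realized as an element of $\calO_\infty$. That it is an isometry and intertwines the adjoints $s_k^*$ up to the factor $r$ is Popescu's computation. The use of the endomorphism $x\mapsto\sum_{k=1}^ns_kxs_k^*$ to obtain central sequences is familiar from the case of $\calO_n$ (see, e.g., \cite{K02}). The formula in Section 2 combines Cuntz's cancellation argument for infinite projections \cite{Cun2} with a shift through many small steps, in the spirit of Berg's technique \cite{Berg}. The closest result we know on passing from central isometries to Rohlin unitaries is that of Gabe and Szab\'o \cite[Corollary 6.15]{GS}: for flows on separable $\calO_\infty$-absorbing C$^*$-algebras, isometric shift-absorption is equivalent to the Rohlin property. We do not use it.

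\section{Rohlin property}

The following lemma is valid for any flow $\alpha$ on a unital C$^*$-algebra $A$. In it the isometry $v_N$ has nearly the desired frequency but misses the projection $1-v_Nv_N^*$. The almost invariant isometry $z$ makes room in the domain, and the term $xy^*$ maps this room onto the missing projection.

\begin{lem}\label{unitary}
Let $p\in\R$, $\eps>0$, and $N\in\N$ with $|p|/N\leq\eps$. Let $v_0,\ldots,v_N,y\in A$ be isometries of frequencies $q_0,\ldots,q_N,q$ such that $v_0,\ldots,v_N$ have mutually orthogonal ranges and
$$
|q_j-jp/N|\leq\eps,\ \ 0\leq j\leq N,\qquad |q+p|\leq\eps.
$$
Set
\begin{eqnarray*}
x&=&1-\sum_{j=0}^Nv_jv_j^*+\sum_{j=1}^Nv_{j-1}v_j^*,\\
z&=&1-yy^*+yv_0y^*,\\
u&=&v_Nz^*+xy^*.
\end{eqnarray*}
Then $u$ is a unitary and
$$
\|\alpha_t(u)-e^{ipt}u\|\leq6\eps|t|,\quad t\in\R.
$$
If $a\in A$ and the commutators of $a$ with $v_0,\ldots,v_N,y$ and with their adjoints all have norm at most $\delta$, then $\|[u,a]\|\leq(4N+9)\delta$.
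\end{lem}
\begin{pf}
From the orthogonality of the ranges of the $v_j$ we get
$$
x^*x=1-v_0v_0^*,\qquad xx^*=1-v_Nv_N^*,
$$
and from $y^*y=1$ we get
$$
z^*z=1,\qquad zz^*=1-y(1-v_0v_0^*)y^*.
$$
Thus $v_Nz^*$ is a partial isometry with initial projection $zz^*$ and final projection $v_Nv_N^*$. Likewise $xy^*$ is a partial isometry with initial projection $yx^*xy^*=1-zz^*$ and final projection $xx^*=1-v_Nv_N^*$. Hence their sum $u$ is a unitary.

Next we have
\begin{eqnarray*}
\alpha_t(x)-x&=&\sum_{j=1}^N(e^{i(q_{j-1}-q_j)t}-1)v_{j-1}v_j^*,\\
\alpha_t(z)-z&=&(e^{iq_0t}-1)yv_0y^*.
\end{eqnarray*}
The partial isometries $v_{j-1}v_j^*$ have mutually orthogonal initial projections and mutually orthogonal final projections. So the norm of the first sum is the largest modulus of its coefficients. Since $|q_{j-1}-q_j|\leq3\eps$ and $|q_0|\leq\eps$, it follows that
$$
\|\alpha_t(x)-x\|\leq3\eps|t|,\qquad \|\alpha_t(z^*)-z^*\|\leq\eps|t|.
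$$
Since $|q_N-p|\leq\eps$ and $|q+p|\leq\eps$, we also have
$$
\|\alpha_t(v_N)-e^{ipt}v_N\|\leq\eps|t|,\qquad \|\alpha_t(y^*)-e^{ipt}y^*\|\leq\eps|t|.
$$
As $v_N,z,x,y$ are contractions, these four estimates add up to $\|\alpha_t(u)-e^{ipt}u\|\leq6\eps|t|$.

Finally, the Leibniz rule gives $\|[x,a]\|\leq(4N+2)\delta$ and $\|[z^*,a]\|\leq5\delta$. The factors $v_N$ and $y^*$ of $u$ contribute $\delta$ each, which yields the last assertion.
\end{pf}

Let $\calS$ be the set of finite sequences in $\N$, including the empty one $\emptyset$. For $I=(i_1,\ldots,i_l)\in\calS$ we write $s_I=s_{i_1}\cdots s_{i_l}$ and $p(I)=p_{i_1}+\cdots+p_{i_l}$, with $s_\emptyset=1$ and $p(\emptyset)=0$. Then $s_I$ is an isometry of frequency $p(I)$. The semigroup condition in Theorem \ref{main} says exactly that $\{p(I)\ |\ I\in\calS\}$ is dense in $\R$.

\medskip
\begin{pf}[Proof of Theorem \ref{main}]
Suppose that the $p(I)$ are dense in $\R$. Let $p\in\R$ and $n\in\N$, put $\eps=1/n$, and choose $N\in\N$ with $|p|/N\leq\eps$. Set $\theta_j=jp/N$ for $0\leq j\leq N$ and $\theta_{N+1}=-p$. For $0\leq j\leq N+1$ choose $I_j\in\calS$ such that
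$$
q_j=p_{n+1+j}+p(I_j)\quad\mbox{satisfies}\quad|q_j-\theta_j|\leq\eps,
$$
and let $w_j=s_{n+1+j}s_{I_j}$. Then $w_j$ is an isometry of frequency $q_j$, and $s_1,\ldots,s_n,w_0,\ldots,w_{N+1}$ have mutually orthogonal ranges.

Proposition \ref{central}, with $\delta=\eps/(4N+9)$, provides isometries $v_0,\ldots,v_{N+1}$. Applying Lemma \ref{unitary} with $y=v_{N+1}$, we obtain a unitary $u_n$ such that
$$
\max_{|t|\leq1}\|\alpha_t(u_n)-e^{ipt}u_n\|\leq6/n,\qquad \|[u_n,s_k]\|\leq1/n,\ \ 1\leq k\leq n.
$$
Since $u_n$ is a unitary, $\|[u_n,s_k^*]\|=\|[u_n,s_k]\|$. As the $s_k$ generate $\calO_\infty$, the sequence $(u_n)$ is central. Thus $\alpha$ has the Rohlin property.

Conversely, suppose that there are $p\in\R$ and $c>0$ with $|p(I)-p|\geq c$ for all $I\in\calS$. Let $\pi$ be the Fock representation on $\ell^2(\calS)$, given on the standard basis by $\pi(s_k)\xi_I=\xi_{kI}$. The unitaries $U_t$ defined by $U_t\xi_I=e^{ip(I)t}\xi_I$ implement $\alpha_t$ and fix $\xi_\emptyset$. For any unitary $u\in\calO_\infty$ the unit vector $\eta=\pi(u)\xi_\emptyset$ therefore satisfies
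\begin{eqnarray*}
\max_{|t|\leq1}\|\alpha_t(u)-e^{ipt}u\|^2&\geq&\frac12\int_{-1}^1\|U_t\eta-e^{ipt}\eta\|^2\,dt\\
&=&2\sum_{I\in\calS}|\eta(I)|^2\Big(1-\frac{\sin(p(I)-p)}{p(I)-p}\Big)\\
&\geq&2\inf_{|\theta|\geq c}\Big(1-\frac{\sin\theta}{\theta}\Big).
\end{eqnarray*}
The last quantity is positive and independent of $u$, so $\alpha$ does not have the Rohlin property.
\end{pf}

\section{Proof of Proposition \ref{central}}

Throughout this section $1\leq k\leq n$. Define a non-unital $*$-endomorphism $\lambda$ of $\calO_\infty$ by
$$
\lambda(x)=\sum_{k=1}^ns_kxs_k^*.
$$
It commutes with each $\alpha_t$, and for $x\in\calO_\infty$ we have
\begin{equation}\label{rel}
\lambda(x)s_k=s_kx,\qquad s_k^*\lambda(x)=xs_k^*,\qquad w_j^*\lambda(x)=0.
\end{equation}
Choose $r\in(0,1)$ so close to $1$ that $(1-r^2)^{1/2}+(1-r)\leq\delta$, and let
$$
d=(1-r^2\lambda(1))^{1/2}.
$$
Since $\lambda(1)$ is an $\alpha$-invariant projection with $\lambda(1)s_k=s_k$, we have $\alpha_t(d)=d$ and $ds_k=(1-r^2)^{1/2}s_k$. We define
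$$
v_j=\sum_{l=0}^\infty r^l\lambda^l(w_jd),
$$
where $\lambda^0=\id$. The series converges absolutely in norm. Each of its terms has frequency $q_j$, and hence so does $v_j$.

We first compute $v_i^*v_j$. If $l<l'$, the last relation of (\ref{rel}) gives
$$
\lambda^l(w_id)^*\lambda^{l'}(w_jd)=\lambda^l\big(dw_i^*\lambda^{l'-l}(w_jd)\big)=0,
$$
and the case $l>l'$ follows by taking adjoints. Hence
$$
v_i^*v_j=\sum_{l=0}^\infty r^{2l}\lambda^l(dw_i^*w_jd).
$$
This vanishes for $i\neq j$, while for $i=j$ the sum telescopes:
$$
v_j^*v_j=\sum_{l=0}^\infty\big(r^{2l}\lambda^l(1)-r^{2l+2}\lambda^{l+1}(1)\big)=1.
$$
Thus the $v_j$ are isometries with mutually orthogonal ranges.

To estimate the commutators, note that
$$
v_j=w_jd+r\lambda(v_j).
$$
We multiply this equation by $s_k^*$ on the left and, separately, by $s_k$ on the right. Using (\ref{rel}) and $s_k^*w_j=0$, we obtain
$$
s_k^*v_j=rv_js_k^*,\qquad v_js_k=(1-r^2)^{1/2}w_js_k+rs_kv_j.
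$$
Therefore
\begin{eqnarray*}
\|[v_j^*,s_k]\|=\|[v_j,s_k^*]\|&\leq&1-r\ \leq\ \delta,\\
\|[v_j,s_k]\|&\leq&(1-r^2)^{1/2}+(1-r)\ \leq\ \delta.
\end{eqnarray*}
This proves Proposition \ref{central}, and with it Theorem \ref{main}.\hfill$\square$

\end{document}
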